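\documentclass[10pt,english,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Existence, stability and thresholds of extended and localized mixed modes\\ in non-instantaneous Kerr cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a coherently driven cavity whose Kerr index relaxes and diffuses. Simulations of this model have shown patterns and localized structures that oscillate in time. We prove that such mixed modes exist and are nonlinearly stable at large detuning, for every value of the rescaled relaxation time and of the rescaled diffusion. The localized modes live on the whole line and attract all nearby solutions, up to shifts in space and time. The extended modes are stable in their periodicity cell. We obtain the asymptotic bifurcation diagram: a stationary structure is stable up to a Hopf threshold given in closed form, and stable oscillations of finite amplitude follow up to a homoclinic threshold given by quadratures. The oscillations require neither a Turing nor a Hopf instability of the background.
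\end{abstract}

\maketitle

\section{Introduction}

Driven optical cavities support spatial patterns and localized structures (LS's), which often begin to oscillate when the pump is raised. For an instantaneous Kerr medium, described by the Lugiato--Lefever (LL) equation \cite{LL}, this has been studied at length by perturbation theory, simulation and experiment \cite{KN,NB,BS,Review}. Stability proofs are available for stationary patterns \cite{HSS}, stationary solitons \cite{Bengel} and their periodic arrays \cite{BdR}. Oscillating pulses near onset have been analyzed in the parametrically driven Schr\"odinger equation \cite{ABP,CP} and in reaction--diffusion systems \cite{Veerman}. A delayed index is a separate source of oscillation, known in cavities without transverse structure \cite{IA,Armaroli} and in thermally loaded resonators \cite{Leshem}. Ouali, Coulibaly, Taki and Tlidi \cite{Ouali} combined delay, diffusion and diffraction. They found numerically that patterns and LS's give way, above a pump $S_{MM}$, to time-periodic states, which they called extended and localized mixed modes. To our knowledge, neither a proof that these states exist and are stable nor a formula for $S_{MM}$ has been published.

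In this paper we supply both at large detuning. The result is not restricted to small oscillations, and no spectral hypothesis is left to be checked numerically. The phase of the structure obeys a Josephson equation, whose limit cycle is classical \cite{SC,YCL}. The main difficulty is to pass from this cycle to the full equations, because radiation is damped no faster than the cycle attracts. We overcome it with a modified energy that exploits the relaxation of the index. We also prove the Vakhitov--Kolokolov slope condition for every degree of nonlocality.

\section{Model equations and linearization at the soliton}

The model of Ref.~\cite{Ouali} for the field $E$ and the index $n$ is
\begin{equation}
E_t=S-(1+i\delta)E+inE+iE_{xx},\qquad \gamma n_t=-n+|E|^2+d\,n_{xx}.\label{model}
\end{equation}
Here $S>0$ is the pump, $\delta$ the detuning, $\gamma$ the relaxation time and $d$ the diffusion coefficient. A homogeneous steady state (HSS) of intensity $I$ satisfies $S^2=I[1+(\delta-I)^2]$. With $\Delta=\delta-I+k^2$, its dispersion relation is $(\gamma\lambda+1+dk^2)[(\lambda+1)^2+\Delta^2]=2I\Delta$. By the Routh--Hurwitz criterion, the wavenumber $k$ is stable when
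\[
(1+dk^2)(1+\Delta^2)>2I\Delta,\qquad (1+dk^2+\gamma)^2+\gamma^2\Delta^2+\gamma I\Delta>0 .
\]
We take $\delta$ large and keep
\[
\Gamma=\gamma\delta>0,\qquad D=d\delta>0,\qquad f=S/\sqrt\delta
\]
fixed. The lower HSS then has $I=O(1/\delta)$, so both inequalities hold for all $k$.

Put $\eps=\delta^{-1/2}$ and write the lower HSS as $-\sqrt\delta\,he^{i\chi}$, with $h=\eps^2f+O(\eps^6)$. Substitute
\[
E=\sqrt\delta\,e^{i\chi}\big[a(\sqrt\delta x,\delta t)-h\big],\qquad n=\delta\big[b(\sqrt\delta x,\delta t)+h^2\big].
\]
In the new variables, still called $x$ and $t$, the pair $U=(a,b)$ obeys
\begin{equation}
a_t=i\big[a_{xx}-(1-h^2)a+b(a-h)\big]-\eps^2a,\qquad \Gamma b_t=-Bb+|a|^2-2h\Real a,\label{scaled}
\end{equation}
where $B=1-D\partial_x^2$. The domain $\Omega$ is $\R$ for localized states and $\R/\ell\mathbb Z$ for extended ones. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the real $L^2(\Omega)$ product and norm, and $\|\cdot\|_k$ for the $H^k$ norm. Since $H^1$ and $H^3$ are algebras, Eq.~(\ref{scaled}) is locally well posed in both.

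\subsection{The soliton}

For $\eps=0$, Eq.~(\ref{scaled}) has solutions $(e^{i(\mu-1)t}u,\nu)$ with
\begin{equation}
-u''+\mu u=\nu u,\qquad B\nu=u^2.\label{profile}
\end{equation}
Set $N(\mu)=\|u\|^2$ and $M(\mu)=\ip{\nu}{u}$. Primes on $N$ and $M$, and subscripts $\mu$ on $u$ and $\nu$, denote derivatives in $\mu$. Everything is evaluated at $\mu=1$ unless stated otherwise. Let
\[
L=-\partial_x^2+1-\nu,\qquad L_+=L-2uB^{-1}u .
\]

\medskip\noindent\textbf{Lemma 1.} \emph{Let $D>0$, and let $\Omega=\R$ or $\Omega=\R/\ell\mathbb Z$ with $\ell\ge\ell_0(D)$. Then Eq.~(\ref{profile}) has a smooth branch of positive, even, nonconstant solutions near $\mu=1$. The operator $L_+$ has exactly one negative eigenvalue, its kernel is spanned by $u'$, and $N'>0$, $u_\mu(0)>0$. On the line, $N'\ge N/2$.}

\medskip
On the line, Eq.~(\ref{profile}) also describes second-harmonic solitons, and its positive even solution is unique \cite{Lopes}. The point of the lemma is the inequality for $N'$, but we include the other steps.

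\medskip\noindent\emph{Proof.} We begin with $\Omega=\R$.

(i) \emph{Existence.} Minimize $\|u\|_1^2$ under $\ip{u^2}{B^{-1}u^2}=1$. By rearrangement one may use symmetric decreasing functions, for which $H^1$-bounded sets are precompact in $L^4$. A multiple of the minimizer is a positive, exponentially decaying solution, with $\nu'<0$ for $x>0$. The second variation gives $L_+\ge0$ on $(\nu u)^\perp$, while $\ip{L_+u}{u}=-2\ip{\nu}{u^2}<0$. Hence there is exactly one negative eigenvalue.

(ii) \emph{The ratio $\varrho=\nu/u^2$ is nondecreasing for $x>0$.} Let $r=-u'/u$. Then $r'=r^2-1+\nu$ and $u^2r'=\int_x^\infty(-\nu')u^2>0$. So $r$ increases from $0$ to $1$, and $\nu(0)>1$. The function $W_0=(u^2)''/u^2=2r^2+2-2\nu$ is increasing.

Put $\psi=\varrho'/\varrho=\nu'/\nu+2r$. The equation for $\nu$ reads $D(\psi'+\psi^2-4r\psi+W_0)=1-1/\varrho$. Differentiating it at a negative local minimum of $\psi$ would give
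\[
D\psi''=(4Dr'+1/\varrho)\psi-DW_0'<0,
\]
which is impossible. Moreover $\psi(0)=0$, and $|\nu'|\le B^{-1}|(u^2)'|\le2\nu$ gives $\liminf_{x\to\infty}\psi\ge0$. Thus $\psi\ge0$. Since $\int\nu=\int u^2$ and $\nu\not\equiv u^2$, we also get $u(0)^2>\nu(0)$.

(iii) \emph{Kernel.} On odd functions, $-u'$ is a zero mode of $L_+$ that is positive for $x>0$. The operator $B^{-1}$ preserves this positivity, so the mode is simple by the Perron--Frobenius theorem.

Let $uP$ be an even zero mode and $\zeta=2B^{-1}(u^2P)$. Then
\[
(u^2P')'=-u^2\zeta,\qquad D\zeta''=\zeta-2u^2P .
\]
Equation~(\ref{profile}) has the first integral $u'^2+\frac D2\nu'^2+(\nu-1)u^2-\frac12\nu^2=0$. Its linearization at $x=0$ is
\begin{equation}
2[\nu(0)-1]\,u(0)^2P(0)+[u(0)^2-\nu(0)]\,\zeta(0)=0,\label{first}
\end{equation}
and both coefficients are positive by (ii). A nonzero mode therefore has $P(0)>0>\zeta(0)$, up to sign. The two equations then force $P$ and $-\zeta$ to increase for all $x>0$, so $\zeta$ cannot decay. The even kernel is thus trivial, and the implicit function theorem gives a branch that is smooth in $(\mu,D)$.

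(iv) \emph{Slope.} Now define $P$ and $\zeta$ by $uP=D\partial_Du$ and $\zeta=D\partial_D\nu$. The scaling $u(x;\mu,D)=\sqrt\mu\,u(\sqrt\mu x;1,\mu D)$ gives $u_\mu=(u+xu')/2+uP$ and $N'=N/2+2\int u^2P$. It suffices to show that $P\ge0$. We have
\begin{equation}
L(uP)=u\zeta,\qquad B\zeta=u^2(2P+\varrho-1).\label{dD}
\end{equation}
Equation~(\ref{first}) holds again, because the first integral at $x=0$ does not contain $D$.

Let $X_0$ be the space of even $\phi\in H^1$ with $\ip{u^2}{\phi}=0$, equipped with the product $\ip{B\,\cdot}{\cdot}$. For $\phi\in X_0$ define
\[
P_\phi=u^{-1}L^{-1}(u\phi),\qquad \mathcal T\phi=B^{-1}\big[u^2(2P_\phi+c)\big],
\]
with the constant $c$ chosen so that $\mathcal T\phi\in X_0$. The operator $\mathcal T$ is compact, symmetric and nonnegative.

Suppose that $\mathcal T\phi=\lambda\phi$ with $\lambda\ge1$ and $\phi\ne0$. Then $z=u(P_\phi+c/2)$ satisfies $Lz=u\phi$ and $L_+z=(1-\lambda)u\phi$. It follows that $\ip{L_+z}{z}\le0$ and $\ip{L_+z}{u}=0$. So $L_+\le0$ on the even plane spanned by $u$ and $z$, contrary to (i) and (iii). Hence $\|\mathcal T\|<1$, and Eq.~(\ref{dD}) gives
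\[
\zeta=\sum_{k\ge0}\mathcal T^k\zeta_0,\qquad \zeta_0=B^{-1}[u^2(\varrho+c_0)]\in X_0 .
\]

Consider the closed convex cone $\mathcal C=\{\phi\in X_0:\int_0^xu^2\phi\le0\text{ for all }x>0\}$. Since $u^2P_\phi'=-\int_0^xu^2\phi$, it consists of those $\phi$ for which $P_\phi$ is nondecreasing on $x>0$. Suppose that $\phi=B^{-1}(u^2\Theta)\in X_0$, with $\Theta$ nondecreasing on $x>0$. Then $\Theta>0$ at a positive maximum of $\phi$, and $\Theta<0$ at a negative minimum. So $\phi$ can change sign on $x>0$ only from negative to positive, and $\phi\in\mathcal C$.

This shows that $\zeta_0\in\mathcal C$ and $\mathcal T\mathcal C\subset\mathcal C$, whence $\zeta\in\mathcal C$. Therefore $P$ is nondecreasing and $\zeta(0)\le0$. Equation~(\ref{first}) gives $P(0)\ge0$, and so $P\ge0$.

(v) \emph{Large cells.} Cut off $(u,\nu)$ smoothly near $|x|=\ell/4$. This solves Eq.~(\ref{profile}) on the circle up to an error that vanishes as $\ell\to\infty$. The linearization is the symmetric operator $\left(\begin{smallmatrix}L&-u\\-u&B/2\end{smallmatrix}\right)$, whose Schur complement is $L_+$. It is uniformly positive away from the peak. By a partition of unity, its eigenvalues below a small positive number converge to those on the line, with the same parity. It is therefore uniformly invertible on even functions, and the contraction principle gives an exact even solution.

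The single small odd eigenvalue is zero by translation invariance. The same localization shows that $0$ is the lowest eigenvalue of $L$, so $u>0$. Uniform invertibility also gives convergence of $(u_\mu,\nu_\mu)$ to its value on the line. Hence $N'>0$ and $u_\mu(0)>0$. \hfill$\square$

\subsection{The linearized problem at $\eps=0$}

Write perturbations as $z=(w,m)=(p,q,m)$, with $w=p+iq$. The linearization of Eq.~(\ref{scaled}) at $Z=(u,0,\nu)$, and its energy, are
\[
\cA z=\big(Lq,\ -Lp+um,\ \Gamma^{-1}(2up-Bm)\big),\qquad
Q(z)=\ip{Lp}{p}+\ip{Lq}{q}-2\ip{up}{m}+\tfrac12\ip{Bm}{m}.
\]
We regard $\cA$ as an operator on $H^1$ with domain $H^3$, and write $Q(\cdot,\cdot)$ for the bilinear form. A direct calculation gives
\begin{equation}
2Q(\cA z,z)=-\Gamma\|(\cA z)_3\|^2.\label{diss}
\end{equation}
The vectors $Z_\theta=(0,u,0)$, $Z_\mu=(u_\mu,0,\nu_\mu)$ and $Z_x=(u',0,\nu')$ satisfy $\cA Z_\theta=\cA Z_x=0$ and $\cA Z_\mu=Z_\theta$. The functionals
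\[
F_1z=2\ip{u}{p},\qquad F_2z=2\ip{u_\mu}{q}+\Gamma\ip{\nu_\mu}{m},\qquad F_3z=2\ip{u'}{q}+\Gamma\ip{\nu'}{m}
\]
satisfy $F_1\cA=F_3\cA=0$ and $F_2\cA=F_1$. The only nonzero pairings are
\[
F_1Z_\mu=F_2Z_\theta=N',\qquad F_2Z_\mu=\Gamma\|\nu_\mu\|^2,\qquad F_3Z_x=\Gamma\|\nu'\|^2 .
\]
Thus $Y=\ker F_1\cap\ker F_2\cap\ker F_3$ is an invariant complement of these three vectors. It is $Q$-orthogonal to them, since $Q(Z_\theta,\cdot)=Q(Z_x,\cdot)=0$ and $Q(Z_\mu,\cdot)=-F_1/2$.

\medskip\noindent\textbf{Lemma 2.} \emph{On $Y$, the form $Q$ is equivalent to $\|\cdot\|_1^2$, and $\cA$ is invertible. Moreover, for every $\eta>0$ there is $T_1$ such that}
\begin{equation}
\int_0^{T_1}\|u\,e^{t\cA}v\|^2\,dt\le\eta\,T_1\|v\|_1^2\qquad\text{for all }v\in Y.\label{rage}
\end{equation}

\noindent\emph{Proof.} With $\tilde m=m-2B^{-1}(up)$ we have $Q=\ip{L_+p}{p}+\ip{Lq}{q}+\frac12\ip{B\tilde m}{\tilde m}$. Also $L_+u_\mu=-u$ and $N'>0$. The argument of Refs.~\cite{VK,Weinstein} then gives $L_+\ge0$ on $u^\perp$, with null space spanned by $u'$. So $Q$ is positive on $Y$. It differs from a coercive form by a compact one, and is therefore coercive on $Y$.

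The operator $\cA$ is a relatively compact perturbation of an invertible one, and its kernel is spanned by $Z_\theta$ and $Z_x$. Hence it is invertible on $Y$. If $\cA v=i\omega v$ with $\omega\ne0$ real, Eq.~(\ref{diss}) gives $m=0$. The third equation then gives $p=0$, and the second gives $q=0$. Thus $e^{t\cA}$ is a contraction semigroup on $(Y,Q)$ without imaginary eigenvalues.

The rest is the RAGE argument \cite{RS}. Let $\mathcal W(t)$ be a unitary dilation of the complexified semigroup \cite{NF}, and let $\phi\in Y$. By the mean ergodic theorem, the spectral measure of $\phi$ has no atoms. With brackets for the product of the dilation space, a Hilbert--Schmidt bound and Wiener's theorem give
\[
\sup_{Q(v)\le1}\frac1T\int_0^T|Q(e^{t\cA}v,\phi)|^2dt\le\Big(\frac1{T^2}\int_0^T\!\!\int_0^T|(\mathcal W(t-t')\phi,\phi)|^2\,dt\,dt'\Big)^{1/2}\longrightarrow0 .
\]
Multiplication by $u$ is compact from $H^1$ to $L^2$. Approximating it by finite-rank operators proves Eq.~(\ref{rage}). \hfill$\square$

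\section{Stable extended and localized mixed modes}

The bifurcation diagram is governed by
\begin{equation}
S_{SL}=\sqrt\delta\,\frac NM,\qquad \beta=\Gamma\,\frac{N\|\nu_\mu\|^2}{N'^2},\qquad \sigma=\frac S{S_{SL}},\qquad \kappa=\sqrt{\sigma^2-1}.\label{constants}
\end{equation}
Let $\varphi(s)=(s-\sin s)/(1-\cos s)$, which increases from $0$ to $\infty$ on $(0,2\pi)$. Define
\begin{equation}
H(\kappa)=\frac{\int(\sin s-\kappa\cos s)\sin(s/2)\sqrt{\kappa-\varphi(s)}\,ds}{\int\sin(s/2)\sqrt{\kappa-\varphi(s)}\,ds},\label{H}
\end{equation}
with both integrals taken over $0<s<\varphi^{-1}(\kappa)$. We show below that $\beta H(\kappa)=1$ has exactly one root $\kappa_h$, and that $\kappa_h>1/\beta$. The two thresholds are
\begin{equation}
S_{MM}=S_{SL}\sqrt{1+\beta^{-2}},\qquad S_{\rm hom}=S_{SL}\sqrt{1+\kappa_h^2}\;>\;S_{MM}.\label{thresholds}
\end{equation}

We call a solution $U_*$ \emph{stable} if there are $C,c>0$ with the following property. Every solution $U$ for which $\rho=\|U(0)-U_*(0)\|_1$ is small enough is global, and
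\[
\|U(t)-U_*(t+t_0,\cdot+x_0)\|_1\le C\rho\,e^{-ct}
\]
for some shifts with $|t_0|+|x_0|\le C\rho$. No symmetry is imposed on $U$.

\medskip\noindent\textbf{Theorem.} \emph{Fix $\Gamma>0$, $D>0$ and $\sigma>1$. Let $\Omega=\R/\ell\mathbb Z$ with $\ell\ge\ell_0(D)$ (extended states) or $\Omega=\R$ (localized states). For all sufficiently large $\delta$, the following holds with $\gamma=\Gamma/\delta$, $d=D/\delta$ and $S=\sigma S_{SL}$.}

\emph{(a) Equation~(\ref{scaled}) has an even stationary solution $(e^{-i\theta_0}u,\nu)+O(\eps^2)$, where $\theta_0=\arcsin(1/\sigma)$. It is stable if $S<S_{MM}$. If $S>S_{MM}$, it has a pair of unstable eigenvalues. In the units of Eq.~(\ref{model}) they are}
\[
\lambda=\beta\kappa-1+o(1)\pm i\sqrt{2\delta\kappa N/N'}\,\big(1+o(1)\big).
\]

\emph{(b) If $S_{MM}<S<S_{\rm hom}$, Eq.~(\ref{scaled}) has a stable, even, nonstationary, time-periodic solution in $H^3(\Omega)$. In the variables of Eq.~(\ref{model}), with $\theta=\theta(\tau)$ and $\tau=\sqrt\delta\,t$, it has the form}
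\begin{equation}
E=\sqrt\delta\,e^{i\chi}\Big[e^{-i\theta}\,u\big(\sqrt\delta x;\,1-\theta_\tau/\sqrt\delta\big)+O(\delta^{-1})\Big],\qquad
n=\delta\Big[\nu\big(\sqrt\delta x;\,1-\theta_\tau/\sqrt\delta\big)+O(\delta^{-1})\Big].\label{shape}
\end{equation}
\emph{As $\delta\to\infty$, the periodic function $\theta$ and its period converge to those of a libration of the pendulum}
\begin{equation}
\theta_{\tau\tau}=\frac{2N}{N'}\,(1-\sigma\sin\theta).\label{pendulum}
\end{equation}
\emph{It is the unique libration for which the mean of $\cos\theta$ over the enclosed region of the phase plane equals $1/(\beta\sigma)$. As $S$ goes from $S_{MM}$ to $S_{\rm hom}$, it runs from the center to the homoclinic loop.}

\medskip
The phase thus oscillates with an amplitude of order one. Since $u_\mu(0)>0$, the peak intensity oscillates with an amplitude of order $\sqrt\delta$.

On the line the constants become elementary as $D\to0$. Then $B^{-1}\to1$ in norm from $H^1$ to $L^2$, so that $u\to\sqrt2\sech x$ and $\nu_\mu\to\nu+x\nu'/2$. We find $N\to4$, $N'\to2$, $M\to\sqrt2\pi$ and $\|\nu_\mu\|^2\to8/3+4\pi^2/45$. In this limit
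\begin{equation}
S_{SL}=\frac{2\sqrt{2\delta}}{\pi},\qquad S_{MM}=\frac{2\sqrt{2\delta}}{\pi}\sqrt{1+\Big(\frac{45}{4(30+\pi^2)\,\gamma\delta}\Big)^2}.
\end{equation}
The first value is the known existence threshold of LL solitons \cite{BS,Bengel}. The second diverges as $\gamma\delta\to0$, in agreement with the stability theorem of Ref.~\cite{Bengel} for an instantaneous medium.

The proof has four steps and is the same for both domains. Constants $C,c>0$ are independent of $\eps$.

\subsection{The phase equation}

Let $J(a,b)=(ia,0)$. We look for approximate solutions $V=e^{-\theta J}\Phi(\theta,y)$, with
\begin{equation}
\theta_t=\eps y,\qquad y_t=\eps g,\qquad g=\sum_{k=0}^{57}\eps^kg_k(\theta,y),\qquad \Phi=Z(1-\eps y)+\sum_{k=2}^{59}\eps^k\Psi_k(\theta,y).\label{ansatz}
\end{equation}
Here $Z(\mu)=(u,0,\nu)$ is the branch of Lemma~1. The high order only serves to make the residual small. In the rotating frame, with $\mu=1-\eps y$, Eq.~(\ref{scaled}) becomes
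\begin{equation}
a_t=i\big[a_{xx}-(\mu-h^2)a+b(a-he^{i\theta})\big]-\eps^2a,\qquad \Gamma b_t=-Bb+|a|^2-2h\Real(e^{-i\theta}a).\label{rot}
\end{equation}
The terms of order $1$ and $\eps$ vanish. At order $\eps^k$ with $k\ge2$ we obtain
\[
\cA\Psi_k=-g_{k-2}Z_\mu+(\text{terms already known}).
\]
On even functions the range of $\cA$ is $\ker F_1$, and $F_1Z_\mu\ne0$. This determines $g_{k-2}$, and it determines $\Psi_k$ once we impose $F_2\Psi_k=0$. All these functions are smooth in $(\theta,y)$, and the $\Psi_k$ are even and belong to every $H^j$. On compact sets of $(\theta,y)$, the residual and its derivatives are $O(\eps^{60})$ in every $H^j$.

Only $g_0$ and $g_1$ are needed explicitly. At second order,
\[
\cA\Psi_2=-g_0Z_\mu+\big(u-f\nu\sin\theta,\ f\nu\cos\theta,\ 2\Gamma^{-1}fu\cos\theta\big).
\]
Applying $F_1$ and $F_2$, and using $f=\sigma N/M$, gives
\[
g_0=\frac{2N}{N'}(1-\sigma\sin\theta),\qquad F_1\Psi_2=-\Gamma\|\nu_\mu\|^2g_0+2fM'\cos\theta .
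\]
Equation~(\ref{scaled}) implies the power balance $\frac d{dt}\|a\|^2=-2\eps^2\|a\|^2-2h\ip{b}{\operatorname{Im}a}$. Inserting Eq.~(\ref{ansatz}), we find
\[
-\eps^2gN'(\mu)+\eps^3y\,\partial_\theta F_1\Psi_2=-2\eps^2N(\mu)+2\eps^2fM(\mu)\sin\theta+O(\eps^4).
\]
The terms in $M'$ cancel at order $\eps^3$, and we are left with
\begin{equation}
g_1=y\Big[\,2\beta\sigma\cos\theta-2+\frac{N''}{N'}\,g_0\Big].\label{g1}
\end{equation}
The term $-2$ is the cavity loss. The term in $\beta$ is a gain produced by the relaxation of the index. It is an instability induced by dissipation \cite{BKMR}: relaxation lowers $Q$, and $Q(Z_\mu)=-N'/2$ is negative.

\subsection{The limit cycle}

The planar system in Eq.~(\ref{ansatz}) has an equilibrium at $(\theta_0+O(\eps^2),0)$, with eigenvalues
\begin{equation}
\lambda_\pm=\eps^2(\beta\kappa-1)\pm i\eps\sqrt{2\kappa N/N'}+O(\eps^3).\label{eig}
\end{equation}
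To find its cycles, put $W(\theta)=-\cos\theta-\theta/\sigma$ and $e=N'y^2/(4N\sigma)+W(\theta)$. The librations of Eq.~(\ref{pendulum}) are labeled by $W(\theta_0)<e<W(\pi-\theta_0)$. Over one turn, $e$ changes by $\eps\frac{N'}{2N\sigma}\oint g_1\,d\theta+O(\eps^2)$, and this expansion may be differentiated in $e$. Since $\oint yg_0\,d\theta=\oint y^2dy=0$,
\begin{equation}
\oint g_1\,d\theta=2\,[\beta\sigma R(e)-1]\oint y\,d\theta,\qquad R(e)=\frac{\oint y\cos\theta\,d\theta}{\oint y\,d\theta}.\label{mel}
\end{equation}
These are the integrals of the Josephson equation \cite{SC}. We give a short proof of the properties that we need, in the spirit of Ref.~\cite{LZ}.

\medskip\noindent\textbf{Lemma 3.} \emph{We have $R'(e)<0$, and $\sigma R$ decreases from $\kappa$ at the center to $H(\kappa)$ at the loop. The function $H$ increases strictly from $0$ to $\infty$.}

\medskip\noindent\emph{Proof.} We use the following fact twice. Let $A$ be increasing, and take the mean of a strictly monotone function with respect to a weight proportional to $\sqrt{e-A}$ on $\{A<e\}$. The derivative of this mean in $e$ is the covariance of the function with $1/[2(e-A)]$. It is therefore positive for an increasing function and negative for a decreasing one.

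Let $\bar\theta\pm r$ be the turning points at the level $A(r)$, where $0<r<\pi$. Equality of $W$ at these points means $\sin\bar\theta\sin r=r/\sigma$. Also $\int_{\bar\theta-r}^{\bar\theta+r}\cos\theta\,d\theta=W'(\bar\theta+r)-W'(\bar\theta-r)>0$. This integral equals $2\cos\bar\theta\sin r$, and hence equals $2G(r)$ with
\[
G(r)=\sqrt{(\sin r-r/\sigma)(\sin r+r/\sigma)} .
\]
As the geometric mean of two positive, strictly concave functions, $G$ is strictly concave. Now $R(e)$ is the mean of $G'$ with weight $\sqrt{e-A(r)}\,dr$, so $R'<0$.

At the center, $\sigma R=\sigma\cos\theta_0=\kappa$. On the loop put $\theta=\pi-\theta_0-s$. Then $\sigma\cos\theta=\sin s-\kappa\cos s$ and $\sigma(e-W)=(1-\cos s)(\kappa-\varphi)$, which gives Eq.~(\ref{H}).

In the numerator of Eq.~(\ref{H}), write $\kappa=\varphi+(\kappa-\varphi)$ and integrate the term in $(\kappa-\varphi)^{3/2}$ by parts. With $c_s=\cos(s/2)$, the formulas needed are
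\[
\int_0^s\cos s'\sin(s'/2)\,ds'=\tfrac23(1-c_s)(2c_s^2+2c_s-1),\qquad \varphi'=1-\varphi\cot(s/2).
\]
They show that $H$ is the mean of
\[
\tan(s/4)+\frac{\varphi(s)}{1+\cos(s/2)}
\]
with weight $\sin(s/2)\sqrt{\kappa-\varphi}\,ds$. This function is increasing, so $H'>0$. Finally $0<H<\kappa$, and Eq.~(\ref{H}) gives $H/\kappa\to1/3$ as $\kappa\to\infty$. \hfill$\square$

\medskip
The integral (\ref{mel}) therefore has a zero exactly when $\beta H(\kappa)<1<\beta\kappa$, that is, when $S_{MM}<S<S_{\rm hom}$. This zero is unique and has negative slope. By the implicit function theorem, the planar system then has a limit cycle with multipliers $1$ and $1-c\eps+O(\eps^2)$. Its period $T_0$ is of order $1/\eps$.

From now on $(\theta,y)(t)$ is either this cycle or the equilibrium, and $V(t)$ is the corresponding approximate solution.

\subsection{Decay of the remaining modes}

Let $\cA_\mu$ and $Q_\mu$ denote $\cA$ and $Q$ built on $Z(\mu)$, with $L$ replaced by $-\partial_x^2+\mu-\nu(\mu)$. They also satisfy Eq.~(\ref{diss}). The linearization of Eq.~(\ref{rot}) at $\Phi$ is
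\[
\cA(t)=\cA_\mu-\eps^2\Pi+\eps^2\mathcal R,\qquad \Pi z=(w,0),\qquad \mathcal Rz=\big(ir_1w+ir_2m,\ 2\Gamma^{-1}\Real(\bar r_2w)\big).
\]
Here $r_1$ is real, and each of $r_1,r_2$ is a constant in $x$ plus an $H^3$ function. They depend continuously on $(\theta,y,\eps)$, including at $\eps=0$.

For $\mathbf c\in\R^3$ define
\[
\mathsf E\mathbf c=c_1(\partial_\theta\Phi-J\Phi)+c_2\,\eps^{-1}\partial_y\Phi+c_3\,\partial_x\Phi=-c_1Z_\theta-c_2Z_\mu+c_3Z_x+O(\eps)|\mathbf c| .
\]
Let $\mathbf c_t=\mathsf C(t)\mathbf c$ be the variational equation of the planar system in the coordinates $(c_1,c_2)=(\Delta\theta,\eps\Delta y)$, together with $(c_3)_t=0$. Differentiating the residual in $\theta$, $y$ and $x$ gives $\cA(t)\mathsf E-\mathsf E_t=\mathsf E\mathsf C+O(\eps^{59})$.

Decompose $z=\mathsf E\mathbf c+v$ with $v\in Y$, and let $F=(F_1,F_2,F_3)$. Up to terms $O(\eps^{59})|\mathbf c|$, the equation $z_t=\cA(t)z$ becomes the triangular system
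\begin{equation}
\mathbf c_t=\mathsf C\mathbf c+\Lambda v,\qquad v_t=\cA(t)v-\mathsf E\Lambda v,\qquad \Lambda=(F\mathsf E)^{-1}F\,[\cA(t)-\cA].\label{tri}
\end{equation}
The operator $\Lambda/\eps$ has finite rank and is norm continuous in $(\theta,y,\eps)$.

\medskip\noindent\textbf{Lemma 4.} \emph{For small $\eps$, solutions of the second equation in (\ref{tri}) satisfy $\|v(t)\|_1\le Ce^{-c\eps^2(t-t')}\|v(t')\|_1$ for $t\ge t'$.}

\medskip
The energy $Q_\mu$ alone does not give this. The rate $\mu_t=-\eps^2g$ at which it is modulated is as large as the loss.

\medskip\noindent\emph{Proof.} By density we may assume $v\in H^3$. Write $v=(w,m)=(p,q,m)$ and $s=(\cA_\mu v)_3$. Call a quantity \emph{negligible} if, for every $\eta>0$ and all sufficiently small $\eps$, it is bounded by
\[
\eta\|v\|_1^2+C_\eta\big(\|uv\|^2+\|s\|^2\big).
\]
We denote such quantities by $\mathcal N$. The following are negligible:
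\begin{itemize}
\item $\eps\|v\|_1^2$;
\item $\|v\|_1\|Kv\|$, for $K$ in a norm-compact set of compact operators on $H^1$, by Ehrling's lemma and $u>0$;
\item $\|v\|_1\|m\|_1$, because $Bm=2u(\mu)p-\Gamma s$.
\end{itemize}

We first differentiate $Q_\mu(v)$. We have $Q_\mu(\Pi v,v)=\|w\|_1^2+\mathcal N$ and $(\partial_\mu Q_\mu)(v)=\|w\|^2+\mathcal N$. Next, $Q_\mu(\mathcal Rv,v)=\mathcal N$. Indeed, each of its terms contains $m$ or a localized multiple of $w$, except $\ip{ir_1w_x}{w_x}$, which vanishes. Finally $Q_\mu(\mathsf E\Lambda v,v)=\eps^2\mathcal N$, because $Y$ is $Q$-orthogonal to $Z_\theta$, $Z_\mu$ and $Z_x$. With Eq.~(\ref{diss}) this gives
\begin{equation}
\frac d{dt}Q_\mu(v)=-\Gamma\|s\|^2-2\eps^2\|w\|_1^2+\mu_t\|w\|^2+\eps^2\mathcal N.\label{dQ}
\end{equation}

To remove the term in $\mu_t$, let $\mathcal Gv$ be the second component of $\cA^{-1}v$. The map $v\mapsto u\,\mathcal Gv$ is compact from $Y$ to $L^2$. Since $v_t-\cA v$ lies in $Y$ and is $O(\eps)\|v\|_1$, we have
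\[
(\mathcal Gv)_t=q+O(\eps)\|v\|_1,\qquad m_t=s+O(\eps)\|v\|_1 .
\]
Consequently
\[
\frac d{dt}\|w\|^2=2\ip{um}{q}+\eps\mathcal N,\qquad
\frac d{dt}\ip{um}{\mathcal Gv}=\ip{um}{q}+\ip{s}{u\,\mathcal Gv}+\eps\mathcal N .
\]
Define the modified energy
\[
\mathcal E=Q_\mu(v)-(\mu-1)\big[\|w\|^2-2\ip{um}{\mathcal Gv}\big].
\]
It is equivalent to $\|v\|_1^2$, by Lemma~2 and $\mu-1=O(\eps)$. The terms $\mu_t\|w\|^2$ and $\ip{um}{q}$ cancel in its derivative, which is
\[
\mathcal E_t=-\Gamma\|s\|^2-2\eps^2\|w\|_1^2+2(\mu-1)\ip{s}{u\,\mathcal Gv}+\eps^2\mathcal N .
\]
The third term is at most $\frac\Gamma2\|s\|^2+\eps^2\mathcal N$, and $\|m\|_1^2$ is negligible. For small $\eps$ we conclude that
\begin{equation}
\mathcal E_t\le-c\,\eps^2\mathcal E+C\eps^2\|uv\|^2.\label{dE}
\end{equation}

Now take $\eta$ small compared with $c/C$, and take $T_1$ from Lemma~2. On the interval $[t',t'+T_1]$ we have $v(t)=e^{(t-t')\cA}v(t')+O(\eps)\|v(t')\|_1$. Equations~(\ref{rage}) and (\ref{dE}) then give
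\[
\mathcal E(t'+T_1)\le\big[e^{-c\eps^2T_1}+C\eps^2T_1(\eta+o(1))\big]\mathcal E(t')\le e^{-c\eps^2T_1/2}\,\mathcal E(t').
\]
Iteration proves the lemma. \hfill$\square$

\subsection{Exact solutions and their stability}

\emph{Linear bounds.} Suppose that $V$ comes from the cycle, or from the equilibrium with $\beta\kappa<1$. For the cycle, the monodromy matrix in the coordinates $(\Delta\theta,\Delta y)$ is bounded, and its multipliers are separated by $c\eps$. The propagator of $\mathsf C$ is therefore $O(\eps^{-2})$. It converges at the rate $c\eps^2$ to the modes that represent $V_t$ and $V_x$. For the equilibrium the same holds by Eq.~(\ref{eig}), with $V_t=0$. By Lemma~4 and $\Lambda=O(\eps)$, the system (\ref{tri}) has the same behavior, with propagator $O(\eps^{-3})$. The coefficients of $V_t$ and $V_x$ in the limit are $O(\eps^{-4})$ times the data.

Choose $T\in[\eps^{-3},2\eps^{-3}]$, equal to a multiple of $T_0$ in the periodic case. Over this time the decaying part becomes smaller than any power of $\eps$. By Duhamel's formula, the omitted terms $O(\eps^{59})$ change the propagator by $O(\eps^{50})$.

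Let $\mathcal U(t,t')$ be the propagator of Eq.~(\ref{scaled}) linearized at $V$. We have shown that there are linear functionals $\alpha$ and $\xi$, of norm at most $\eps^{-5}$, such that
\begin{align}
\|\mathcal U(t,t')z\|_1&\le\eps^{-5}\|z\|_1, &&0\le t'\le t\le T+1,\label{lin1}\\
\|\mathcal U(t,0)z-\alpha(z)V_t(t)-\xi(z)V_x(t)\|_1&\le\eps\|z\|_1, &&|t-T|\le1.\label{lin2}
\end{align}
The functional $\xi$ vanishes on even $z$, and $\alpha=0$ in the stationary case.

\medskip
\emph{Nonlinear bounds.} Let $U=V+z(t)$ solve Eq.~(\ref{scaled}), with $\|z(0)\|_1\le\eps^{40}$. The nonlinearity is quadratic and the residual is $O(\eps^{60})$. Equation~(\ref{lin1}) and a continuity argument give, on $[0,T+1]$,
\begin{equation}
z(t)=\mathcal U(t,0)z(0)+O(\eps^{52}),\qquad \|z(t)\|_1\le2\eps^{35}.\label{nl1}
\end{equation}
For two such solutions, the same argument gives
\begin{equation}
\|(z-\tilde z)(t)-\mathcal U(t,0)(z-\tilde z)(0)\|_1\le C\eps^{22}\|(z-\tilde z)(0)\|_1.\label{nl2}
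\end{equation}

We also need a bound in $H^3$, because time shifts are not Lipschitz in $H^1$. The real potential drops out of the highest-order term in the equation for $w$. Using the tame product estimate, we get
\[
\frac d{dt}\|z\|_3^2\le-2\eps^2\|w\|_3^2-c\|m\|_4^2+C\|w\|_3\big(\|w\|_2+\|m\|_3\big)+C\|z\|_1\|z\|_3^2+C\eps^{60}\|z\|_3 .
\]
Interpolate with $\|w\|_2^2\le C\|w\|_3\|w\|_1$ and $\|m\|_3^3\le C\|m\|_4^2\|m\|_1$. By Young's inequality, the right side is at most $-\eps^2\|z\|_3^2+C\eps^{-6}(\|z\|_1^2+\eps^{120})$. Hence
\begin{equation}
\|z(t)\|_3\le e^{-\eps^2t/2}\|z(0)\|_3+C\eps^{31}.\label{nl3}
\end{equation}

\medskip
\emph{A contraction.} For initial data $U(0)=V(0)+z$ with $\|z\|_1\le\eps^{40}$, define
\[
\mathcal P(z)=U\big(T-\alpha(z),\ \cdot-\xi(z)\big)-V(0).
\]
Let $\mathcal B$ be the set of even $z$ with $\|z\|_1\le\eps^{40}$ and $\|z\|_3\le\eps^{30}$. It is complete in the $H^1$ metric. We claim that
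\begin{equation}
\|\mathcal P(z)-\mathcal P(\tilde z)\|_1\le\tfrac12\|z-\tilde z\|_1\qquad\text{whenever }\|z\|_1\le\eps^{40}\text{ and }\tilde z\in\mathcal B.\label{contr}
\end{equation}
Write $\alpha,\xi$ and $\tilde\alpha$ for the values of the functionals at $z$ and $\tilde z$. They are $O(\eps^{35})$, and $\xi(\tilde z)=0$. Split the difference as
\[
(U-\tilde U)(T-\alpha,\cdot-\xi)+\big[\tilde U(T-\alpha,\cdot-\xi)-\tilde U(T-\tilde\alpha,\cdot)\big].
\]
By Eqs.~(\ref{lin2}) and (\ref{nl2}), the first term is
\[
(\alpha-\tilde\alpha)V_t(0)+\xi V_x(0)+O(\eps)\|z-\tilde z\|_1 .
\]
By Eq.~(\ref{nl3}), $\tilde U_t-V_t$ and $\tilde U_x-V_x$ are $O(\eps^{30})$ in $H^1$. The bracket is therefore
\[
-(\alpha-\tilde\alpha)V_t(0)-\xi V_x(0)+O(\eps^{25})\|z-\tilde z\|_1 .
\]
Adding the two proves Eq.~(\ref{contr}).

We have $\mathcal P(0)=O(\eps^{52})$ in $H^1$. For $z\in\mathcal B$, Eq.~(\ref{nl3}) gives $\|\mathcal P(z)\|_3=O(\eps^{31})$. So $\mathcal P$ maps $\mathcal B$ into itself and has a unique fixed point $z_*$ there, with $\|z_*\|_1=O(\eps^{52})$. The corresponding solution $U_*$ is even and has period $T-\alpha(z_*)$. Over that period it stays within $O(\eps^{47})$ of $V$ in $H^1$.

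\medskip
\emph{Stability.} Take any $z$ with $\|z\|_1\le\eps^{40}$. Equation~(\ref{contr}) with $\tilde z=z_*$ shows that the iterates $z_k=\mathcal P^k(z)$ remain in this ball and that $\|z_k-z_*\|_1\le2^{-k}\|z-z_*\|_1$. The accumulated shifts $\sum_k\alpha(z_k-z_*)$ and $\sum_k\xi(z_k)$ converge geometrically and are bounded by $2\eps^{-5}\|z-z_*\|_1$. Between iterates we use Eqs.~(\ref{lin1}) and (\ref{nl2}). Since $U_*$ is Lipschitz under shifts of $t$ and $x$ with values in $H^1$, it is stable.

In the periodic case, apply this to the even solution $U_*(t+T_0)$, which starts within $O(\eps^{47})$ of $V(0)$. It converges to $U_*(t+t_0)$ with $t_0=O(\eps^{42})$. Both solutions are periodic with the same period, so they coincide. Thus $T_0-t_0$ is a period of $U_*$. Equation~(\ref{shape}) now follows from Eq.~(\ref{ansatz}), and part (b) is proved.

\medskip
\emph{Stationary states.} Let $V$ come from the equilibrium, for any $\sigma>1$, and restrict to even functions. By Lemma~4, the $v$ block of Eq.~(\ref{tri}) has resolvent $O(\eps^{-2})$ on $\Real\lambda\ge0$. By Eq.~(\ref{eig}), the whole system has resolvent $O(\eps^{-5})$ at $\lambda=0$. If $\beta\kappa>1$, the same bound holds on the circles $|\lambda-\lambda_\pm|=\eps^3$. These bounds survive perturbations of size $O(\eps^{50})$.

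The bound at $\lambda=0$ and the contraction principle give an exact stationary solution within $O(\eps^{54})$ of $V$ in $H^3$. If $\beta\kappa<1$, it is the fixed point $z_*$ above and is stable. If $\beta\kappa>1$, the Riesz projection on each circle keeps rank one, which gives the unstable eigenvalues. This proves part (a). \hfill$\square$

\section{Conclusions}

We have proved that the non-instantaneous, nonlocal Kerr cavity has stable mixed modes, both extended and localized. The order of events reported numerically in Ref.~\cite{Ouali}, a stable stationary structure followed by a stable oscillating one, holds at large detuning for every fixed $\gamma\delta>0$ and $d\delta>0$. The thresholds are given by Eqs.~(\ref{constants})--(\ref{thresholds}). The oscillation is a libration of the soliton phase fed by the relaxation of the index, and it takes place on a linearly stable background.

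The theorem has limits. It gives no explicit lower bound on $\delta$, so it does not cover the values $\delta=1$ and $\delta=3$ simulated in Ref.~\cite{Ouali}. The required detuning may grow as $S$ approaches one of the thresholds, and we make no claim about oscillations beyond $S_{\rm hom}$. For the extended modes, stability against perturbations longer than one cell remains open.

\end{document}
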